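# Counting Homomorphisms to Finite Groups and Monoids, modulo any Integer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a finite group or monoid $M$ and an integer $m\ge2$. We determine the complexity of counting, modulo $m$, the homomorphisms from a finitely presented input to $M$. For each prime $p$ there is an explicit threshold $\kappa_p(M)$. The problem is solvable in polynomial time if no prime occurs in $m$ with an exponent above its threshold. Otherwise it is $\#_p\mathrm P$-hard for some $p\mid m$, and it has no subexponential-time algorithm under the randomised Exponential Time Hypothesis.

For prime moduli, cancellation by automorphisms explains all of the easy non-abelian cases. For prime powers it does not. For example, counting homomorphisms to $S_3$ is hard modulo $4$, whereas counting homomorphisms to $S_3\times\mathbb Z_2$ is easy modulo every power of $2$.

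We also classify systems of equations with constants, arbitrary weighted counts of finite quotients, and the corresponding problems for finite rings.

## 1 Introduction

A homomorphism from a finitely presented group or monoid $\Gamma=\langle x_1,\dots,x_n\mid u_1=v_1,\dots,u_s=v_s\rangle$ to a finite monoid $M$ is an assignment of elements of $M$ to the generators that satisfies the relations. Counting these homomorphisms is a basic operation in group theory [Hal36] and in topology, where it counts covering spaces and gives invariants of manifolds [KS18]. It is also a counting constraint satisfaction problem (CSP).

The decision and exact counting versions are well understood. Goldmann and Russell [GR02] showed that solving systems of equations over a finite group is easy for abelian groups and NP-complete for all others. Nordh and Jonsson [NJ04] proved the counting analogue, and Klíma, Larose and Tesson [KLT06] extended it to semigroups. These results allow constants in the equations. Samperton and Weiß [SW26] showed that counting homomorphisms to a non-abelian group is #P-hard, so constants are not needed.

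This paper is about counting modulo an integer. Here the boundary has to be different, since the number of solutions of equations over a group obeys many congruences (see, for example, [Sol69]).

### 1.1 Modular Counting and Past Work

We write $\hom(\Gamma,M)$ for the number of homomorphisms, and consider two problems.

- $\#_m\mathrm{Hom}(M)$: given a presentation $\Gamma$, compute $\hom(\Gamma,M)\bmod m$.
- $\#_m\mathrm{Eqn}(M)$: given a system $S$ of equations between words in variables and constants from $M$, compute its number of solutions $Z(S)$ modulo $m$.

The size of an input is the number of variables plus the total length of the words. If $M$ is a group, it does not matter whether inverses are allowed, since $x^{-1}=x^{|M|-1}$. The class $\#_p\mathrm P$ consists of the #P functions reduced modulo $p$. Hardness is with respect to polynomial-time Turing reductions.

Faben and Jerrum [FJ15] identified a general source of easy cases. If $\sigma$ is an automorphism of $M$ of prime order $p$, with fixed points $M^\sigma$, then $\sigma$ permutes the homomorphisms to $M$, so
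$$\hom(\Gamma,M)\equiv\hom(\Gamma,M^\sigma)\pmod p.\tag{1}$$
Repeating this step leads to a target $M^*$ with no automorphism of order $p$, called an *order-$p$ reduction* of $M$. Their work led to the following problem.

**Problem 1.** *For which finite targets and which moduli can homomorphisms be counted in polynomial time?*

The main results on this problem are as follows.

- Faben [Fab08] and Guo, Huang, Lu and Xia [GHLX11] solved it for Boolean domains.
- Bulatov and Kazeminia [BK22] solved it for undirected graphs and prime moduli. There, the order-$p$ reduction accounts for every new easy case.
- Kazeminia and Bulatov [KB25] studied general relational structures modulo a prime. They obtained partial results and showed that further kinds of cancellation occur.

None of these results covers groups of arbitrary order, even for a prime modulus.

### 1.2 Contributions and Techniques

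We solve Problem 1 for all finite groups and monoids and all moduli. We do not solve it for arbitrary relational structures.

**Definition 2 (tame).** A finite monoid $T$ is *$p$-tame* if it is a group and at least one of the following holds.

1. $T$ is abelian.
2. $T$ has an abelian normal $p$-complement, and $p$ divides the order of the centre of $T$.

A *normal $p$-complement* is a normal subgroup of order prime to $p$ whose index is a power of $p$.

For a submonoid $K$ of $M$, let $\delta_p(K)=\sum(-1)^j$, where the sum is over all chains $K\le T_1<\dots<T_j\le M$ of $p$-tame submonoids $T_i$. The empty chain is included. Let $v_p$ be the $p$-adic valuation, with $v_p(0)=\infty$, and put
$$d_p(K)=\sum_{\iota\colon K\hookrightarrow M}\delta_p(\iota(K)),\qquad \kappa_p(M)=\min_{K\le M}v_p(d_p(K)).$$
The first sum is over injective homomorphisms. If $K$ is tame, then chains with and without $K$ cancel, so $d_p(K)=0$. If no copy of $K$ lies in a tame submonoid, then $d_p(K)$ is the number of embeddings of $K$ in $M$.

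The randomised Exponential Time Hypothesis (rETH) [IP01] states that, for some $c>0$, no randomised algorithm decides $n$-variable 3-SAT in time $\exp(cn)$. Our main result is the following.

**Theorem 3.** *Let $M$ be a finite monoid and let $m\ge2$. If $v_p(m)\le\kappa_p(M)$ for every prime $p\mid m$, then $\#_m\mathrm{Hom}(M)$ is solvable in polynomial time. Otherwise it is $\#_p\mathrm P$-hard for every prime $p$ with $v_p(m)>\kappa_p(M)$ and, assuming rETH, it cannot be solved in time $\exp(o(|\Gamma|))$.*

**Corollary 4.** *Let $p$ be a prime.*

1. *$\#_p\mathrm{Hom}(M)$ is solvable in polynomial time if $M^*$ is an abelian group, and is $\#_p\mathrm P$-hard otherwise.*
2. *If $M$ is $p$-tame, then $\kappa_p(M)=\infty$. Otherwise $\kappa_p(M)\le v_p(|\mathrm{Aut}\,M|)$.*

The table gives some examples. In each row, all other moduli are hard.

| $M$ | Easy moduli |
|---|---|
| $S_3$ | divisors of $6$ |
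| $S_4$ | divisors of $24$ |
| $A_5$ | divisors of $60$ |
| $Q_8$ and $S_3\times\mathbb Z_2$ | divisors of $3\cdot2^j$, for any $j$ |

For instance, the non-abelian subgroups of $A_5$ are $S_3$, $D_{10}$, $A_4$ and $A_5$. None of them is tame for any prime, and they have $60$, $120$, $120$ and $120$ embeddings, respectively.

Our second result treats equations with constants. It is the main ingredient of Theorem 3.

**Theorem 5.** *If $M$ is $p$-tame, then $\#_{p^k}\mathrm{Eqn}(M)$ is solvable in polynomial time for every fixed $k$. Otherwise $\#_p\mathrm{Eqn}(M)$ is $\#_p\mathrm P$-hard and, assuming rETH, it cannot be solved in time $\exp(o(|S|))$.*

**Technical Overview.** The hardness proofs encode a bit by a small system of equations. Its solutions must fall into two classes of the same size, and this size must be prime to $p$. The last requirement is the difficulty. A variable that ranges freely over a non-trivial $p$-subgroup makes the count vanish, and in tame groups this cannot be avoided. In every other group we find a place where it can: a minimal non-solvable normal subgroup, a minimal pair of non-commuting subgroups of order prime to $p$, or a coprime action of an abelian subgroup.

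Removing the constants raises a second issue. Tameness is not inherited by subgroups, so an easy target can contain a hard one. We therefore expand $\hom(\Gamma,M)$ according to the image of the homomorphism, and subtract homomorphism counts to tame groups until only non-tame images remain. The remaining coefficients are the numbers $d_p(K)$. Möbius inversion then isolates a largest $K$ whose coefficient does not vanish, with all of its elements available as constants.

This last step adapts a familiar method. Möbius inversion for homomorphisms to groups goes back to Hall [Hal36]. Isolating one term of a linear combination of homomorphism counts is used for graphs in [CDM17, CCD19, LGCF21].

## 2 Warm-up: Two Small Groups, modulo 2

Write $y^x=x^{-1}yx$ and $[y,x]=y^{-1}y^x$. In $S_3$, let $t$ be a transposition and let $c$ be a 3-cycle. The equation $xt=tx$ confines $x$ to $\{1,t\}$. Since $[c,1]=1$ and $[c,t]=c$, the equation $[[c,x],x']=1$ then says that $x$ and $x'$ are not both $t$. With one variable for each vertex of a graph and one such equation for each edge, the solutions are the independent sets. Hence $\#_2\mathrm{Eqn}(S_3)$ is hard.

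Over $S_3\times\mathbb Z_2$ the same equations leave every $\mathbb Z_2$-coordinate free, and the count is even. Other equations do no better. If a system has an odd number of solutions, then its $\mathbb Z_2$-part has exactly one. The signs of the $S_3$-coordinates satisfy a linear system with the *same coefficient matrix*, so they are determined too. What remains is a linear system over $\mathbb Z_3$. Section 6.1 extends this argument to all tame groups.

## 3 Proof Outline and Organisation of the Paper

Section 4 collects the facts that we use and defines hardness gadgets. Section 5 gives two constructions of gadgets and a way to lift them from a quotient. In Section 6 we give the algorithm for tame groups, find a gadget in every other monoid, and deduce Theorem 5. Section 7 removes the constants and proves Theorem 3 and Corollary 4. Section 8 applies the same method to rings.

## 4 Preliminaries

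**Group theory.** We write $C_G(X)$ for a centraliser and $\Phi(R)$ for the Frattini subgroup of $R$. The largest normal $p$-subgroup of $G$ is $O_p(G)$, and the largest normal subgroup of order prime to $p$ is $O_{p'}(G)$. We use three standard facts [Gor80, Theorems 5.1.4, 5.2.3 and 6.1.3].

- **(G1)** An automorphism of a $p$-group $R$ that has order prime to $p$ and acts trivially on $R/\Phi(R)$ is trivial.
- **(G2)** If a group $A$ acts on a finite abelian group $V$ of coprime order, then $V=C_V(A)\oplus[V,A]$.
- **(G3)** A finite solvable group's Fitting subgroup contains its own centraliser. In particular, if $G$ is solvable and $O_{p'}(G)=1$, then $C_G(O_p(G))\le O_p(G)$.

**Useful tools.** A *linear system* over a fixed finite abelian group $N$ consists of equations $\sum_j\varphi_{ij}(y_j)=b_i$, where the $\varphi_{ij}$ are endomorphisms of $N$. Its solutions form a fibre of a homomorphism $N^n\to N^s$. They can be counted exactly in polynomial time using the Smith normal form [KB79].

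Let $\#_p\mathrm{IS}$ be the problem of counting the independent sets of a graph modulo $p$. Its hardness is due to Valiant [Val06] for $p=2$ and Faben [Fab08] in general. We include a proof because we need the reduction to have linear size.

**Lemma 6.** *For every prime $p$, $\#_p\mathrm{IS}$ is $\#_p\mathrm P$-hard. Assuming rETH, it cannot be solved in time $\exp(o(|V|+|E|))$.*

*Proof.* Given a 3-CNF formula, create two adjacent vertices for each variable, one for each of its literals. For each variable, add a clique on $p-1$ new vertices and join it to both literals. For each clause, add such a clique and join it to the literals of the clause.

Fix an independent set $I$ of literal vertices. A clique contributes a factor $1$ to the number of extensions of $I$ if it has a neighbour in $I$, and a factor $p$ otherwise. So the number of independent sets is congruent to the number of satisfying assignments.

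Counting satisfying assignments modulo $p$ is $\#_p\mathrm P$-hard. By the isolation lemma [CIKP08] and the sparsification lemma [IPZ01], rETH rules out distinguishing unsatisfiable from uniquely satisfiable 3-CNF formulas in time subexponential in their size. ∎

**Hardness gadgets.** A subset of $M$ is *definable* if it is the solution set of a system of equations in one variable. The next definition plays the role that hardness gadgets play for graphs in [GGR16].

**Definition 7 (hardness gadget).** A *$p$-gadget* for $M$ consists of two systems $\mathcal B(\mathbf x)$ and $\mathcal C(\mathbf x,\mathbf x')$ with the following properties.

1. The solutions of $\mathcal B$ are partitioned into sets $X_0$ and $X_1$ with $|X_0|=|X_1|\not\equiv0\pmod p$.
2. For $\mathbf x,\mathbf x'\in X_0\cup X_1$, the system $\mathcal C(\mathbf x,\mathbf x')$ fails if and only if both lie in $X_1$.

**Lemma 8.** *If $M$ has a $p$-gadget, then $\#_p\mathrm{Eqn}(M)$ is $\#_p\mathrm P$-hard and, assuming rETH, it cannot be solved in time $\exp(o(|S|))$.*

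*Proof.* Given a graph $(V,E)$, impose $\mathcal B(\mathbf x_v)$ for each vertex $v$ and $\mathcal C(\mathbf x_u,\mathbf x_v)$ for each edge $uv$. The number of solutions is $|X_0|^{|V|}$ times the number of independent sets, and $|X_0|$ is invertible modulo $p$. The system has size $O(|V|+|E|)$. Apply Lemma 6. ∎

## 5 Toolbox

Throughout this section, $G$ is a finite group.

### 5.1 Commuting Gadget

**Lemma 9.** *If $G$ has a definable non-abelian subgroup $N$ of order prime to $p$, then $G$ has a $p$-gadget.*

*Proof.* Choose definable subgroups $A,B\le N$ with $[A,B]\ne1$ such that $|A|+|B|$ is minimal. Such a pair exists because $(N,N)$ qualifies. Let $A_0=C_A(B)$ and $B_0=C_B(A)$.

If $x\in A\setminus A_0$, then $C_B(x)$ is a proper definable subgroup of $B$. By minimality it commutes with $A$, so it equals $B_0$. Hence, for $x\in A$ and $y\in B$,
$$[x,y]=1\iff x\in A_0\ \text{ or }\ y\in B_0.\tag{2}$$

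Fix $a\in A\setminus A_0$ and $b\in B\setminus B_0$. Let $\mathcal B(x,y)$ be the system
$$x\in A,\qquad y\in B,\qquad[x,y]=1,\qquad[a^{-1}x,\,b^{-1}y]=1.$$
By (2), its solution set is the union of $X_0=A_0\times bB_0$ and $X_1=aA_0\times B_0$. Both sets have size $|A_0||B_0|$, which is prime to $p$.

Let $\mathcal C((x,y),(x',y'))$ be the equation $[x,b^{-1}y']=1$. It fails exactly when $x\notin A_0$ and $y'\notin bB_0$, that is, when both pairs lie in $X_1$. ∎

### 5.2 Action Gadget

When $A$ acts on an abelian group $V$, we write $V$ additively and regard the elements of $A$ as endomorphisms acting on the right.

**Lemma 10.** *Let an abelian group $A$ act non-trivially on a finite abelian group $V$ of coprime order, with kernel $A_0$. There is an $a\in A\setminus A_0$ such that $(a-1)^2\ne0$ and, for all $x\in A$,*
$$(x-1)(x-a)=0\iff x\in A_0\cup aA_0.$$

*Proof.* For each $x\in A$, fact (G2) gives $V=\ker(x-1)\oplus V(x-1)$. Both summands are $A$-invariant, and $x-1$ is bijective on the second. In particular, $\ker(x-1)^2=\ker(x-1)$.

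Choose $a\notin A_0$ with $|V(a-1)|$ minimal. Then $(a-1)^2\neq0$, and the implication from right to left is clear.

Suppose that $(x-1)(x-a)=0$ and $x\notin A_0$. On $\ker(a-1)$ we have $(x-1)^2=0$, so $x=1=a$ there. It follows that $V(x-1)\subseteq V(a-1)$, and equality holds by minimality. Thus $x-1$ is bijective on $V(a-1)$, which forces $x=a$ on this summand as well. Hence $x\in aA_0$. ∎

**Lemma 11.** *Let $\ell$ be a prime and let $A$ be maximal among the abelian $\ell$-subgroups of $G$. Let $F\trianglelefteq R$ be subgroups of $G$ normalised by $A$. Suppose that:*

1. *$V=R/F$ is abelian of order prime to $\ell$;*
2. *$A$ acts non-trivially on $V$, and the kernel $A_0$ has order prime to $p$;*
3. *$F$ is the intersection of $R$ with a definable set.*

*Then $G$ has a $p$-gadget.*

*Proof.* An $\ell$-element that centralises $A$ generates with $A$ an abelian $\ell$-group, so it lies in $A$. Thus $A$ is defined by the equations $x^{|A|}=1$ and $[x,c]=1$ for $c\in A$.

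For $y\in R$ and $x\in A$, the commutator $[y,x]$ lies in $R$. Its image in $V$ is $\bar y(x-1)$. By condition 3, membership in $F$ of a word with values in $R$ can be expressed by equations.

Take $a$ from Lemma 10, and let $\mathcal B(x)$ say that
$$x\in A\qquad\text{and}\qquad[[y,x],\,xa^{-1}]\in F\quad\text{for all }y\in R.$$
The second condition means that $(x-1)(x-a)=0$ on $V$. So the solution set is the union of $X_0=A_0$ and $X_1=aA_0$.

Let $\mathcal C(x,x')$ say that $[[y,x],x']\in F$ for all $y\in R$. This means that $(x-1)(x'-1)=0$. It holds if $x$ or $x'$ lies in $A_0$. It fails if both lie in $aA_0$, because $(a-1)^2\ne0$. ∎

### 5.3 Lifting from a Quotient

**Lemma 12.** *If $G/O_{p'}(G)$ has a $p$-gadget, then so does $G$.*

*Proof.* Let $O=O_{p'}(G)$. We claim that $w\in O$ if and only if
$$(w^{g_1}\cdots w^{g_j})^{|O|}=1\qquad\text{for all }j\le|G|\text{ and all }g_1,\dots,g_j\in G.$$
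The condition is clearly necessary. Conversely, every element of the normal closure of $w$ is a product of at most $|G|$ conjugates of $w$. If the condition holds, this normal closure has no element of order $p$, so it lies in $O$.

Thus $O$ is definable. In a gadget for $G/O$, lift the constants to $G$ and replace each equation $u=v$ by equations expressing $uv^{-1}\in O$. This replaces $X_0$ and $X_1$ by their preimages, and multiplies both sizes by the same power of $|O|$. ∎

## 6 Equations with Constants

### 6.1 Tame Groups

**Lemma 13.** *If $T$ is $p$-tame, then $\#_{p^k}\mathrm{Eqn}(T)$ is solvable in polynomial time for every fixed $k$.*

*Proof.* If $T$ is abelian, the input is a linear system. Otherwise, let $N$ be the abelian normal $p$-complement, let $P=T/N$, and let $z$ be a central element of $T$ of order $p$.

Given $S$, let $E$ be the matrix over $\mathbb F_p$ whose $(i,j)$ entry is the exponent sum of $x_j$ on the left of the $i$th equation minus that on the right. Let $r=\dim\ker E$. The group $\ker E$ acts freely on the solutions of $S$, with $u$ sending $(x_j)_j$ to $(x_jz^{u_j})_j$. Hence $p^r$ divides $Z(S)$. If $r\ge k$, we output $0$.

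Suppose that $r<k$. Choose a central series $1=P_0<P_1<\dots<P_t=P$ with factors of order $p$. Consider a solution of the image of $S$ in $P/P_i$. Since $P_i/P_{i-1}$ is central in $P/P_{i-1}$, its lifts to solutions in $P/P_{i-1}$ correspond to the solutions of a linear system over $\mathbb F_p$ with matrix $E$. There are at most $p^r$ of them, and they can be listed by Gaussian elimination. Starting from the trivial quotient, we can therefore list all solutions in $P$. Their number is at most $p^{rt}\le|P|^k$.

For each of these solutions, choose representatives $g_j\in T$ and substitute $x_j=y_jg_j$ with $y_j\in N$. Each side of an equation becomes a product of conjugates of the $y_j^{\pm1}$ by known elements, followed by the value of that side at $(g_j)_j$. The two values agree modulo $N$. We obtain a linear system over $N$ and count its solutions. The sum of these counts is $Z(S)$. ∎

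### 6.2 Non-solvable Groups

The idea of using commutators as conjunctions in a non-solvable group is due to Maurer and Rhodes [MR65]. We need a version that isolates exactly two elements, whatever solvable normal subgroups are present.

**Lemma 14.** *A non-solvable finite group $G$ has a $p$-gadget for every prime $p$.*

*Proof.* Let $L$ be minimal among the non-solvable normal subgroups of $G$. Then $L=[L,L]$. Let $L_0$ be the largest solvable normal subgroup of $G$ contained in $L$. By minimality, every element of $L\setminus L_0$ has normal closure $L$ in $G$. Fix $a\in L\setminus L_0$.

For $u,v\in L\setminus L_0$, the commutators $[u^g,v^h]$ with $g,h\in G$ generate $[L,L]=L$. So there is a word $w_{u,v}(x,y)=\prod_i[x^{g_i},y^{h_i}]$ such that
$$w_{u,v}(u,v)=a\qquad\text{and}\qquad w_{u,v}(1,y)=w_{u,v}(x,1)=1\quad\text{for all }x,y.$$

For each $b\in G\setminus\{1,a\}$ we construct a word $f_b(x)$ with $f_b(1)=1$, $f_b(a)=a$ and $f_b(b)\ne b$.

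- If $b\notin L$, take $f_b(x)=w_{a,a}(x,a)$. All of its values lie in $L$.
- If $b\in L$ and $ab^{-1}\notin L_0$, take $f_b(x)=w_{a,\,ab^{-1}}(x,\,xb^{-1})$. Then $f_b(b)=1$.
- If $b\in L$ and $ab^{-1}\in L_0$, then $b\notin L_0$. Take $f_b(x)=a\cdot w_{a^{-1},\,b^{-1}}(xa^{-1},xb^{-1})^{-1}$. Then $f_b(b)=a$.

Let $\mathcal B(x)$ consist of the equations $f_b(x)=x$. Its solution set is $\{1,a\}$. Take $X_0=\{1\}$ and $X_1=\{a\}$, and let $\mathcal C(x,x')$ be the equation $w_{a,a}(x,x')=1$. ∎

### 6.3 Solvable Groups

**Lemma 15.** *A finite solvable group $G$ that is not $p$-tame has a $p$-gadget.*

*Proof.* The group $G$ is non-abelian. We distinguish three cases.

**Case 1: $G$ has a non-abelian normal $p$-complement $N$.** The equation $x^{|N|}=1$ defines $N$, so Lemma 9 applies.

**Case 2: $G$ has an abelian normal $p$-complement $N$.** As $G$ is not tame, its centre has order prime to $p$. Let $A$ be a maximal abelian $p$-subgroup, and let $P$ be a Sylow $p$-subgroup containing it. Then $G=NP$, and $A\neq1$ because $G\ne N$.

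The subgroup $C_P(N)$ is normal in $P$. If it were non-trivial, it would contain an element of order $p$ in the centre of $P$, and this element would be central in $G$. So $A$ acts faithfully on $N$. Lemma 11 applies with $\ell=p$, $R=N$ and $F=1$.

**Case 3: $G$ has no normal $p$-complement.** Then $G/O_{p'}(G)$ is not a $p$-group. By Lemma 12 we may replace $G$ by this quotient. So we assume that $O_{p'}(G)=1$ and that some prime $\ell\ne p$ divides $|G|$.

Let $A\neq 1$ be a maximal abelian $\ell$-subgroup. By (G3), it does not centralise $O_p(G)$. Let $R$ be minimal among the $A$-invariant subgroups of $O_p(G)$ that are not centralised by $A$. Put $F=\Phi(R)$ and $V=R/F$.

The group $V$ is an elementary abelian $p$-group. By (G1), $A$ acts non-trivially on it. The kernel of this action is an $\ell$-group, so conditions 1 and 2 of Lemma 11 hold.

By (G2), $V=C_V(A)\oplus[V,A]$, and $A$ acts non-trivially on $[V,A]$. The preimage of $[V,A]$ is therefore all of $R$, by minimality. Hence $C_V(A)=0$, which gives $C_R(A)\le F$. On the other hand, $F$ is a proper $A$-invariant subgroup of $R$, so $A$ centralises it. Thus $F=R\cap C_G(A)$, and condition 3 holds too. ∎

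### 6.4 Monoids and the Proof of Theorem 5

**Lemma 16.** *A finite monoid that is not a group has a $p$-gadget for every prime $p$.*

*Proof.* Every element has an idempotent power, so a non-invertible element yields an idempotent other than $1$. Order the idempotents by $e\le f$ if $ef=fe=e$, and let $e$ be maximal among those different from $1$. The equations $x^2=x$, $xe=e$ and $ex=e$ have solution set $\{e,1\}$. Take $X_0=\{e\}$ and $X_1=\{1\}$, and let $\mathcal C(x,x')$ be the equation $xx'=e$. ∎

*Proof of Theorem 5.* The algorithm is Lemma 13. A monoid that is not $p$-tame has a $p$-gadget by Lemma 14, 15 or 16, and Lemma 8 gives the lower bounds. ∎

## 7 Removing the Constants

In this section, "algebra" means either "monoid" throughout or "group" throughout. Finite algebras are considered up to isomorphism.

### 7.1 Weighted Counts of Quotients

For a finite algebra $K$, let $q_K(\Gamma)$ be the number of congruences of $\Gamma$ whose quotient is isomorphic to $K$. For groups, this is a number of normal subgroups. A *weight function* $a$ assigns a number to each finite algebra and has finite support. We write
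$$F_a(\Gamma)=\sum_Ka(K)\,q_K(\Gamma).$$
Let $\mathrm{inj}(K,M)$ be the number of injective homomorphisms from $K$ to $M$. Grouping homomorphisms by their kernels gives
$$\hom(\Gamma,M)=\sum_K\mathrm{inj}(K,M)\,q_K(\Gamma).\tag{3}$$

We have $\mathrm{inj}(T,T)=|\mathrm{Aut}\,T|\ne0$, and $\mathrm{inj}(K,T)=0$ unless $K\cong T$ or $|K|<|T|$. So, working downwards by order, we find unique rational numbers $c_T$, indexed by the $p$-tame algebras and almost all zero, such that
$$a^{(p)}=a-\sum_Tc_T\,\mathrm{inj}(\,\cdot\,,T)\tag{4}$$
vanishes on every $p$-tame algebra. We call $a^{(p)}$ the *residual* of $a$, and put $\kappa_p(a)=\min_Kv_p(a^{(p)}(K))$.

**Lemma 17.** *Let $b$ be an integer weight function and let $t\ge1$. Suppose that $K$ has maximum order among the algebras with $p^t\nmid b(K)$. Then $\#_p\mathrm{Eqn}(K)$ reduces to computing $F_b$ modulo $p^t$, using a constant number of queries of size $O(|S|)$.*

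*Proof.* Let $S$ be a system over $K$. Let $\Gamma$ be generated by the variables of $S$ and the elements of $K$, subject to the operation tables of $K$ and the equations of $S$. There is a natural homomorphism $K\to\Gamma$. For a congruence $\rho$ of $\Gamma$, let $\rho_K$ be its pullback to $K$.

For a congruence $\theta$ of $K$, obtain $\Gamma_\theta$ from $\Gamma$ by adding the relations $c=c'$ for $(c,c')\in\theta$. Then $q_L(\Gamma_\theta)$ counts the congruences $\rho$ of $\Gamma$ with $\Gamma/\rho\cong L$ and $\rho_K\supseteq\theta$.

Let $\mu$ be the Möbius function of the congruence lattice of $K$, and let $\Delta$ be the equality relation. By Möbius inversion,
$$n_L=\sum_\theta\mu(\Delta,\theta)\,q_L(\Gamma_\theta)$$
counts the congruences $\rho$ with $\Gamma/\rho\cong L$ for which $K\to\Gamma/\rho$ is injective.

If $|L|\le|K|$, such a map must be an isomorphism. In that case $\rho$ is the kernel of exactly one homomorphism $\Gamma\to K$ that fixes $K$ pointwise, and these homomorphisms are the solutions of $S$. So $n_K=Z(S)$, and $n_L=0$ for every other $L$ with $|L|\le|K|$. If $|L|>|K|$, then $p^t\mid b(L)$. Therefore
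$$\sum_\theta\mu(\Delta,\theta)\,F_b(\Gamma_\theta)=\sum_Lb(L)\,n_L\equiv b(K)\,Z(S)\pmod{p^t}.$$
Since $p^t\nmid b(K)$, this determines $Z(S)$ modulo $p$. ∎

**Theorem 18.** *Let $a$ be an integer weight function and let $m\ge2$. If $v_p(m)\le\kappa_p(a)$ for every prime $p\mid m$, then $F_a$ can be computed modulo $m$ in polynomial time. Otherwise this problem is $\#_p\mathrm P$-hard for every prime $p\mid m$ at which the inequality fails and, assuming rETH, it cannot be solved in time $\exp(o(|\Gamma|))$.*

*Proof.* By the Chinese remainder theorem it suffices to consider $m=p^k$. Let $D$ be a common denominator of the numbers $c_T$ in (4). Put $b=Da^{(p)}$ and $t=k+v_p(D)$. Then $b$ is an integer weight function, and (3) and (4) give
$$D\,F_a(\Gamma)=F_b(\Gamma)+\sum_TDc_T\hom(\Gamma,T).$$
By Theorem 5, the last sum can be computed modulo $p^t$ in polynomial time. So computing $F_a$ modulo $p^k$ is equivalent to computing $F_b$ modulo $p^t$, on the same input.

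If $k\le\kappa_p(a)$, then $p^t$ divides every value of $b$, and the latter problem is trivial. Otherwise, choose $K$ as in Lemma 17. Since $b$ vanishes on tame algebras, $K$ is not $p$-tame. Lemma 17 and Theorem 5 now give both lower bounds. ∎

For example, the number of subgroups of index $3$ in a group $\Gamma$ is $q_{\mathbb Z_3}(\Gamma)+3\,q_{S_3}(\Gamma)$. For every prime, the residual has value $3$ at $S_3$ and vanishes elsewhere. So this number is easy to compute modulo $3$, and hard modulo every other integer $m\ge2$.

### 7.2 Proof of the Main Theorem

*Proof of Theorem 3.* By (3), $\hom(\cdot,M)=F_a$ for $a=\mathrm{inj}(\cdot,M)$. By Theorem 18, it suffices to show that $a^{(p)}(K)=d_p(K)$ for $K\le M$, and that $a^{(p)}$ vanishes on monoids that do not embed in $M$.

For a $p$-tame submonoid $T\le M$, let $w(T)=\sum(-1)^{j-1}$, summed over all chains $T=T_1<\dots<T_j\le M$ of $p$-tame submonoids. Sorting chains by their first member gives
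$$\delta_p(K)=1-\sum_{T\ge K}w(T).$$
Summing over embeddings yields, for every finite monoid $K$,
$$\sum_{\iota\colon K\hookrightarrow M}\delta_p(\iota(K))=\mathrm{inj}(K,M)-\sum_{T}w(T)\,\mathrm{inj}(K,T).$$
The right-hand side has the form (4), and the left-hand side vanishes when $K$ is $p$-tame. By uniqueness, this function is $a^{(p)}$. ∎

*Proof of Corollary 4.* We start with part 2. If $M$ is $p$-tame, then chains with and without $M$ cancel in every $\delta_p(K)$, so $\kappa_p(M)=\infty$. Otherwise $\delta_p(M)=1$, and $d_p(M)=|\mathrm{Aut}\,M|$.

For part 1, congruence (1) lets us assume that $M=M^*$, so that $p\nmid|\mathrm{Aut}\,M|$. If $M$ is an abelian group, the problem is easy. If $M$ is not $p$-tame, then $\kappa_p(M)=0$ by part 2, and the problem is hard.

There is no other possibility. A non-abelian $p$-tame group is the product of an abelian normal subgroup and a Sylow $p$-subgroup, so it has a non-central $p$-element. Conjugation by a suitable power of this element is an automorphism of order $p$. ∎

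## 8 Counting Homomorphisms to Rings

Rings in this section are associative but need not have an identity. Equations and presentations are written using ring expressions. A finite ring decomposes as $R=R_p\times R'$, where $|R_p|$ is a power of $p$ and $|R'|$ is prime to $p$. Call $R$ *$p$-tame* if $R_p$ is nilpotent and all products in $R'$ are zero.

**Theorem 19.** *With this definition, Theorems 3, 5 and 18 hold for finite rings.*

*Proof.* The proofs of Theorems 3 and 18 use only Theorem 5 and general properties of congruences and presentations. So it suffices to prove the analogue of Theorem 5.

Suppose that $R$ is $p$-tame. A system over $R$ splits into a linear system over $R'$ and a system over $R_p$, and we may assume that $R_p\ne0$. Refine the series of powers of $R_p$ to a chain of ideals $0=I_0<\dots<I_t=R_p$ with factors of order $p$, such that $R_pI_i+I_iR_p\subseteq I_{i-1}$.

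Let $E$ be the matrix over $\mathbb F_p$ of the coefficients with which the variables occur outside all products, and let $r=\dim\ker E$. Modulo $I_{i-1}$, adding elements of $I_i$ to the variables changes the equations by the linear map $E$. Taking $i=1$ shows that $p^r$ divides the number of solutions, so the answer is $0$ if $r\ge k$. If $r<k$, we list all solutions over $R_p$ layer by layer, as in Lemma 13.

Suppose that $R_p$ is not nilpotent. Then $R$ has a non-zero idempotent. Let $e$ be a minimal one in the order used in Lemma 16. The equations $x^2=x$, $ex=x$ and $xe=x$ define $\{0,e\}$. Together with the equation $xx'=0$, they form a $p$-gadget.

Finally, suppose that $R'$ has a non-zero product. The equation $|R'|x=0$ defines $R'$. Choose definable additive subgroups $A,B\le R'$ with $AB\ne0$ and $|A|+|B|$ minimal. Let $A_0=\{x\in A:xB=0\}$ and $B_0=\{y\in B:Ay=0\}$. As in Lemma 9, for $x\in A$ and $y\in B$ we have $xy=0$ if and only if $x\in A_0$ or $y\in B_0$.

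Fix $a\in A\setminus A_0$ and $b\in B\setminus B_0$. Let $\mathcal B$ say that $x\in A$, $y\in B$, $xy=0$ and $(x-a)(y-b)=0$, and let $\mathcal C$ be the equation $x(y'-b)=0$. This is a $p$-gadget with $X_0=A_0\times(b+B_0)$ and $X_1=(a+A_0)\times B_0$. In both hard cases, the proof of Lemma 8 applies unchanged. ∎
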